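\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
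\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Complete Duality for\\ Martingale Optimal Transport in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider martingale optimal transport on $\R^d$ with a nonnegative measurable reward. If the second marginal has no singular continuous part, we prove in every dimension that the quasi-sure dual problem has no gap and is attained by Borel functions. No set-theoretic hypothesis is used. For unrestricted marginals, this statement is true if and only if $d\le2$: attainment can fail in $\R^3$ for a polynomial reward, and a gap can occur in $\R^4$ for a bounded one. The main new tool is geometric. We show that the mass which a martingale transport sends to the relative boundaries of the irreducible components is always singular to the Lebesgue measure.
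\end{abstract}

\section{Introduction}\label{se:intro}

Fix probability measures $\mu,\nu$ on $\R^d$ with finite first moments and write $(X,Y)$ for the coordinates on $\R^d\times\R^d$. A coupling $P$ of $\mu$ and $\nu$ is a \emph{martingale transport} if $\E^P[Y|X]=X$. By Strassen's theorem \cite{Strassen}, the set $\cM(\mu,\nu)$ of such couplings is nonempty exactly when the marginals are in convex order, $\mu\le_c\nu$, which we assume throughout. Given a reward $f\ge0$, the martingale optimal transport problem of \cite{BHP} is
\begin{equation}\label{eq:primal}
 \bS_{\mu,\nu}(f)=\sup_{P\in\cM(\mu,\nu)}P(f).
\end{equation}
Its dual asks for the smallest cost $\mu(\varphi)+\nu(\psi)$ of a triplet $(\varphi,\psi,h)$ such that
\begin{equation}\label{eq:hedge}
 \varphi(X)+\psi(Y)+h(X)\cdot(Y-X)\ge f(X,Y).
\end{equation}
One speaks of a \emph{complete duality} if, for every measurable $f\ge0$, the two values agree and the dual one is attained when finite. In the absence of the martingale constraint, this is a theorem of Kellerer \cite{Kellerer}.

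\subsection{Duality on the Line}

For $d=1$, a complete duality was established by Beiglb\"ock, Nutz and Touzi \cite[Theorem~7.4]{BNT}. It involves two relaxations, both of which they show to be necessary. The inequality \eqref{eq:hedge} is required only \emph{quasi-surely} (q.s.), meaning $P$-a.s.\ for all $P\in\cM(\mu,\nu)$, and the cost is extended to certain nonintegrable pairs $(\varphi,\psi)$. Their proof uses the decomposition of the line into irreducible intervals from \cite{BJ}. Solutions on the individual intervals are easily pasted together, since there are countably many intervals and they meet only at endpoints. The theorem was extended to several periods in \cite{NST}. Attainment results for several assets are given in \cite{Lim,CLS}, for the different problem where only the laws of the individual coordinates are prescribed.

\subsection{Duality in Higher Dimensions}

In $\R^d$, the intervals are replaced by a family of disjoint, relatively open convex sets $I(x)\ni x$ such that $Y\in\cl I(X)$ q.s. This \emph{irreducible paving} is due to De March and Touzi \cite{DMT}; see also \cite{GKL,OS,Ciosmak}. There can be uncountably many components, and they can interact through their relative boundaries.

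The most general duality result known to us is De March's \cite[Theorem~3.2]{DM}. It gives absence of a gap and attainment under an assumption which is verified for $d\le2$, for $d=3$ if $\nu$ is absolutely continuous, and in all dimensions under the continuum hypothesis. In that formulation, $\varphi$ and $\psi$ are integrable up to a moderating function which is not required to be measurable.

We shall work with Borel triplets and within the usual axioms of set theory. Our main result (Theorem~\ref{th:main}) is that \emph{a complete duality holds in every dimension, for arbitrary $\mu$, as soon as $\nu$ is the sum of an absolutely continuous and a purely atomic measure}. The same proof applies to all marginals if $d\le2$, and to all marginals with countably many nontrivial components. In particular, it contains the theorem of \cite{BNT}. As on the line, the cost has to be extended to nonintegrable triplets. We do this by lower semicontinuity, and the theorem also holds if the cost is taken to be the largest expectation of the left-hand side of \eqref{eq:hedge}.

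Some restriction on the marginals is unavoidable from dimension three on. Example~\ref{ex:three} has compactly supported marginals in $\R^3$, a polynomial reward and no measurable dual optimizer. In Example~\ref{ex:four}, set in $\R^4$, the reward is an indicator, the primal value is $1/2$ and the dual value is~$1$. Hence, \emph{the theorem of \cite{BNT} extends to all marginals on $\R^d$ if and only if $d\le2$}. The examples also show that the dual elements obtained in \cite{DM} under the continuum hypothesis cannot be chosen measurable in general.

The central step is Theorem~\ref{th:boundary}: under any martingale transport, the law of $Y$ on the event $\{Y\notin I(X)\}$ is singular. Thus, the components do not interact when $\nu$ is absolutely continuous. Properties of this type appear as hypotheses in \cite{BBHK,Wang}. Disjointness of the components is not enough to prove it, as Larman \cite{LarmanSegments} constructed disjoint segments in $\R^3$ whose endpoints fill a set of positive volume. He also showed that this cannot happen for the faces of a single convex body \cite{LarmanKM}; see \cite{CD} for another approach. The paving, however, is governed by sequences of convex functions whose Lipschitz constants may explode. We therefore prove a quantitative form of Larman's theorem which is uniform over all convex functions (Lemma~\ref{le:cover}).

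The passage from there to duality follows the scheme of \cite{Kellerer,BNT}, where a closedness property is combined with Choquet's theorem. As in \cite{DMT,DM}, we take limits of convex functions only after subtracting affine functions that depend on $x$. We show that quasi-sure convergence of such sequences can be tested under a single measure, and that the limits can be split again into Borel functions $\varphi,\psi,h$.

Section~\ref{se:prelim} recalls the paving, and Section~\ref{se:boundary} studies the boundaries of its components. The cost is defined in Section~\ref{se:cost}. Sections~\ref{se:closed} and~\ref{se:glue} contain the closedness result and the construction of Borel triplets. Duality and a monotonicity principle are derived in Section~\ref{se:main}, and the two counterexamples form Section~\ref{se:counter}.

\section{Preliminaries on the Irreducible Paving}\label{se:prelim}

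We write $\lambda$ for the Lebesgue measure, $B_r$ for the closed ball of radius $r$ around the origin, and $\cC$ for the cone of Lipschitz convex functions on $\R^d$. If $K$ is convex and relatively open, $\partial K:=\cl K\setminus K$. The set $\cM:=\cM(\mu,\nu)$ is weakly compact and stable under countable convex combinations. A set is \emph{polar} if it is null for all $P\in\cM$. From the theory of pavings we need the following part of \cite[Theorem~2.1]{DMT}, restricted to a set of full measure on which the kernel is Borel.

\begin{proposition}\label{pr:paving}
There exist $\hat P=\mu\otimes\kappa\in\cM$ with a Borel kernel $\kappa$ and a Borel set $\cX$ with $\mu(\cX)=1$ such that $\kappa(x)$ has barycenter $x$ for all $x\in\cX$ and the sets
\[
 I(x):=\ri\conv\supp\kappa(x),\quad x\in\cX
\]
have the following properties: $x\in I(x)$, any two of them are equal or disjoint, and $Y\in\cl I(X)$ q.s.
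\end{proposition}

The sets $I(x)$, $x\in\cX$ are called \emph{components}. The next lemma collects elementary facts about them.

\begin{lemma}\label{le:gauge}
\begin{enumerate}
\item There is a Borel function $\gamma:\cX\times\R^d\to[1,\infty]$ such that for $z\in I(x)$, we have $\gamma(x,z)<\infty$ and
\begin{equation}\label{eq:gauge}
 \xi(z)\le\gamma(x,z)\int\xi(y)\,\kappa(x,dy)\quad\text{for all convex }\xi:\R^d\to[0,\infty).
\end{equation}
\item The sets $\{(x,z):z\in I(x)\}$ and $\{(x,z):z\in\cl I(x)\}$ are Borel.
\item There are Borel maps $z_i:\cX\to\R^d$, $i\ge1$, depending on $x$ only through $I(x)$, such that $\{z_i(x):i\ge1\}$ is a dense subset of $I(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\gamma(x,z)$ be the supremum of $a(z)$ over all affine $a$ with rational coefficients and $\int a^+\,d\kappa(x)<1$. Where $\gamma$ is finite, approximation and scaling give $a(z)\le\gamma(x,z)\int a^+\,d\kappa(x)$ for all affine $a$. Taking for $a$ a tangent of $\xi$ at $z$ yields \eqref{eq:gauge}. The barycenters of probabilities with a bounded density with respect to $\kappa(x)$ form a convex set with closure $\cl I(x)$, and this set therefore contains $I(x)$. If $z$ is such a barycenter and the density is bounded by $C$, then $\gamma(x,z)\le C$.

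(ii) By separation, $\gamma(x,z)=\infty$ for $z\notin\cl I(x)$. Thus, $z\in I(x)$ if and only if $\gamma(x,z+(z-x)/k)<\infty$ for some $k\in\N$. Moreover, $z\in\cl I(x)$ if and only if $z-(z-x)/k\in I(x)$ for all $k\in\N$.

(iii) The multifunction $\supp\kappa(\cdot)$ is measurable, and so is its closed convex hull. Hence, the projection $p_q(x)$ of $q\in\Q^d$ onto $\cl I(x)$ is Borel in $x$. These points are dense in $\cl I(x)$. Choose weights $w_q>0$ with $\sum w_q=1$ and $\sum w_q|q|<\infty$; then $p(x):=\sum w_qp_q(x)$ lies in $I(x)$. Let $(z_i)$ enumerate the maps $(1-1/k)p_q+p/k$.
\end{proof}

\section{The Structure of the Boundaries}\label{se:boundary}

\subsection{Singularity of the Boundary Mass}

The following result holds for all marginals $\mu\le_c\nu$.

\begin{theorem}\label{th:boundary}
For every $P\in\cM$, the measure $P\{Y\in\cdot\,,\,Y\in\partial I(X)\}$ is singular to $\lambda$. In particular, $Y\in I(X)$ q.s.\ if $\nu\ll\lambda$.
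\end{theorem}

The proof rests on a volume estimate. For a convex $\chi\in C^1(\R^d)$, set
\[
 \theta_\chi(x,y):=\chi(y)-\chi(x)-\nabla\chi(x)\cdot(y-x)\ge0.
\]
The estimate says that few points $y$ are the end of a segment on which $\chi$ is nearly affine and just beyond which it bends.

\begin{lemma}\label{le:cover}
Let $\chi\in C^1(\R^d)$ be convex, $r>0$ and $0<\delta<1/6$. Let $A$ be the compact set of all $y\in B_r$ for which there exists $x\in B_r$ with
\[
 \theta_\chi(x,y)\le1\quad\text{and}\quad\theta_\chi(x,y^+)\ge8,\quad\text{where }y^+:=y+\delta(y-x).
\]
Then $\lambda(A)\le C_d\,r^d\delta$ for a constant $C_d$ depending only on $d$.
\end{lemma}

\begin{proof}
Replace $\chi$ by $\chi/2+|\cdot|^2/(8r^2)$ and let $\theta$ be associated with the new function. The pairs $(x,y)$ in the definition of $A$ then satisfy $\theta(x,y)\le1$ and $\theta(x,y^+)\ge4$. Define
\[
 D(w,v):=\chi(w+v)+\chi(w-v)-2\chi(w),\qquad M(w):=\{v:D(w,v)\le1\}.
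\]
The function $D(w,\cdot)$ is even, convex, vanishes at $0$ and dominates $|\cdot|^2/(4r^2)$. Thus, $M(w)\subseteq B_{2r}$ is a symmetric convex neighborhood of $0$. For any $z$,
\begin{equation}\label{eq:D}
 D(w,v)=\theta(z,w+v)+\theta(z,w-v)-2\theta(z,w).
\end{equation}
The sets $M(w)$ are a version of Macbeath regions, and the first two steps adapt the covering argument of Ewald, Larman and Rogers \cite{ELR}.

(i) Let $w\in z+\frac12M(z)$. We claim that
\begin{gather}
 \theta(z,w+v)+\theta(z,w-v)\le2\quad\text{for }v\in M(w),\label{eq:engulf1}\\
 \tfrac14M(z)\subseteq M(w)\subseteq3M(z).\label{eq:engulf2}
\end{gather}
With $u=w-z$ we have $\theta(z,z\pm u)\le D(z,u)\le1/2$, so \eqref{eq:engulf1} follows from \eqref{eq:D}. Let $v\in M(w)$. As $z\pm v/2$ is the midpoint of $w\pm v$ and $z-u$, convexity gives $D(z,v/2)\le1+\theta(z,z-u)\le3/2$ and hence $v/3\in M(z)$. If $v\in\frac12M(z)$, then $u\pm v\in M(z)$. Therefore, $D(w,v)\le2$ by \eqref{eq:D}, and $v/2\in M(w)$.

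(ii) Let $Z\subseteq B_r$ be maximal with the property that the sets $z+\frac1{26}M(z)$, $z\in Z$ are disjoint. Then $Z$ is countable and
\begin{equation}\label{eq:volumes}
 \sum_{z\in Z}\lambda(M(z))\le26^d\lambda(B_{2r}).
\end{equation}
Given $m\in B_r$, the set $m+\frac1{26}M(m)$ has a point $w$ in common with $z+\frac1{26}M(z)$ for some $z\in Z$. By \eqref{eq:engulf2}, $M(m)\subseteq4M(w)\subseteq12M(z)$, and so $m\in z+\frac12M(z)$.

(iii) Let $y\in A$, with a corresponding point $x$. Set $m=(x+y)/2$ and $v=(y-x)/2$, and choose $z\in Z$ with $m\in z+\frac12M(z)$. Using \eqref{eq:D} with base point $x$, we get $D(m,v)\le\theta(x,y)\le1$. Step (i) now gives
\[
 v\in3M(z)\quad\text{and}\quad\theta(z,x)+\theta(z,y)\le2.
\]
Since $\theta(z,\cdot)-\theta(x,\cdot)$ is affine and $y^+=(1+\delta)y-\delta x$,
\[
 \theta(z,y^+)=\theta(x,y^+)+(1+\delta)[\theta(z,y)-\theta(x,y)]-\delta\theta(z,x)\ge3-3\delta>2.
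\]
Consider the convex body $S_z:=\{u\in4M(z):\theta(z,z+u)\le2\}$, which contains $M(z)$. We have shown that $y-z\in S_z$ and $y^+-z\notin S_z$, whereas $y^+-y=2\delta v\in6\delta S_z$. It follows that $y-z\in S_z\setminus(1-6\delta)S_z$. This shell has volume at most $6\delta d\,4^d\lambda(M(z))$, and we conclude by \eqref{eq:volumes}.
\end{proof}

To apply the lemma, we need convex functions that have a small integral against $\nu-\mu$ and are large just outside the components. Such functions are a recurring theme in \cite{DMT,OS,ST}. We obtain them directly, by a separation argument in the manner of Yan \cite{Yan}.

\begin{proof}[Proof of Theorem~\ref{th:boundary}]
Suppose that the claim fails for $P$. If $y\in\partial I(x)$, then $x-\eta(y-x)\in I(x)$ for small $\eta>0$. By countable exhaustion, we can therefore find constants $r,\eta,C>0$ and a Borel set $B\subseteq B_r\times B_r$ with $P(B)>0$ such that the second marginal of $Q:=P(\,\cdot\,|B)$ is bounded by $C\lambda$ and
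\[
 y\in\partial I(x),\quad x^-:=x-\eta(y-x)\in I(x),\quad\gamma(x,x^-)\le C\qquad\text{for }(x,y)\in B.
\]
Fix $0<\delta<1/6$ and note that $y^+=y+\delta(y-x)\notin\cl I(x)$ on $B$. We have $x=px^-+(1-p)y^+$ for $p=(1+\delta)/(1+\delta+\eta)$. For $\chi\in\cC^1:=\cC\cap C^1(\R^d)$, let
\[
 F_\chi(x,y):=p\chi(x^-)+(1-p)\chi(y^+)-\chi(x)=p\,\theta_\chi(x,x^-)+(1-p)\,\theta_\chi(x,y^+).
\]
Finally, set $c:=4(1+C)/P(B)$.

(i) There is no $w\in L^\infty_+(Q)$ with $Q(w)=1$ and
\[
 Q(wF_\chi)\le8c\,(\nu-\mu)(\chi),\quad\chi\in\cC^1.
\]
Otherwise, scaling gives a Borel function $0\le w\le\1_B$ with $P(w)>0$ and $P(wF_\chi)\le(\nu-\mu)(\chi)$. Let $(X,Y)\sim P$. Given $(X,Y)=(x,y)$, let $Z$ take the values $x$, $x^-$, $y^+$ with probabilities $1-w$, $pw$, $(1-p)w$. Then $\E[Z|X]=X$ and $\E[\chi(Z)]=\mu(\chi)+P(wF_\chi)\le\nu(\chi)$ for $\chi\in\cC^1$. By approximation, the law of $Z$ precedes $\nu$ in convex order. Strassen's theorem yields $Y'\sim\nu$ with $\E[Y'|X,Z]=Z$, on an extended space. The law of $(X,Y')$ is in $\cM$, so that $Y'\in\cl I(X)$ and hence $Z\in\cl I(X)$ a.s. But $Z$ takes the value $y^+$ with positive probability, a contradiction.

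(ii) The convex cone
\[
 \{F_\chi-8c\,(\nu-\mu)(\chi)-k:\ \chi\in\cC^1,\ k\in L^1_+(Q)\}
\]
is dense in $L^1(Q)$. Indeed, a nonzero $w\in L^\infty(Q)$ which is nonpositive as a functional on this cone satisfies $w\ge0$ and, after normalization, contradicts~(i). Approximating the constant $16c$, we find $\chi\in\cC^1$ such that $F_\chi\ge8c\,[1+(\nu-\mu)(\chi)]$ with $Q$-probability at least $3/4$. After dividing $\chi$ by the bracket,
\[
 (\nu-\mu)(\chi)\le1\quad\text{and}\quad Q\{F_\chi\ge8c\}\ge3/4.
\]

(iii) We have $P(\theta_\chi)=\hat P(\theta_\chi)=(\nu-\mu)(\chi)\le1$. In view of \eqref{eq:gauge}, the $Q$-integral of $\theta_\chi(x,y)+\theta_\chi(x,x^-)$ is at most $(1+C)/P(B)=c/4$. So this sum is at most $c$ with $Q$-probability at least $3/4$. Together with (ii),
\[
 Q\{(x,y):\ \theta_\chi(x,y)\le c,\ \theta_\chi(x,y^+)\ge8c\}\ge1/2.
\]
Lemma~\ref{le:cover}, applied to $\chi/c$, gives $1/2\le CC_d\,r^d\delta$. As $C$ and $r$ do not depend on $\delta$, this is impossible for small $\delta$.
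\end{proof}

For absolutely continuous $\nu$, the polar sets can now be described as explicitly as on the line \cite[Theorem~3.2]{BNT}.

\begin{corollary}
Let $\nu\ll\lambda$. A Borel set $B$ is polar if and only if
\[
 B\subseteq(N_\mu\times\R^d)\cup(\R^d\times N_\nu)\cup\{(x,y)\in\cX\times\R^d:y\notin I(x)\}
\]
for some $\mu$-nullset $N_\mu$ and some $\nu$-nullset $N_\nu$.
\end{corollary}

\begin{proof}
Necessity holds for all marginals by \cite[Theorem~2.5]{DMT}, and sufficiency is Theorem~\ref{th:boundary}.
\end{proof}

\subsection{Tame Marginals}

\begin{definition}\label{de:tame}
The pair $\mu\le_c\nu$ is \emph{tame} if at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\nu$ is the sum of an absolutely continuous and a purely atomic measure;
\item $d\le2$;
\item only countably many components have more than one point.
\end{enumerate}
\end{definition}

Note that (c) holds if $d=1$, if there is a single component, or if $\mu$ is discrete (take $\cX$ countable). In the plane we use the following relative of Moore's triod theorem \cite{Moore}.

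\begin{lemma}\label{le:plane}
If $d=2$, only countably many one-dimensional components meet the closure of another component.
\end{lemma}

\begin{proof}
Let $K$ be one-dimensional and $p\in K\cap\cl K'$, where $K'\ne K$. Being disjoint from $K$, the set $K'$ contains a point $q\notin\aff K$, and then it contains the segment $(p,q]$. We may take $q$ as close to $p$ as we like. Suppose there are uncountably many such $K$. Up to exchanging and reflecting the coordinates, there are then rationals $r<s$ and $\eps>0$ such that uncountably many of them contain the graph of an affine function $\ell_K$ over $[r,s]$, with $p_1,q_1\in(r,s)$ and $q_2>\ell_K(q_1)+\eps$. Three of these functions are within $\eps$ of each other on $[r,s]$, and they are strictly ordered by disjointness. The segment $(p,q]$ attached to the lowest one crosses the other two graphs. Thus, one component meets two distinct components, which is absurd.
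\end{proof}

Tameness will be used only through the next statement.

\begin{proposition}\label{pr:structure}
Let $\mu\le_c\nu$ be tame. There is a countable family $(K_k)$ of components with the following property. Let $\cX_*$ be the Borel set of all $x\in\cX$ such that $I(x)$ is neither a singleton nor one of the $K_k$. Then there is a Borel set $T\subseteq\cX_*\times\R^d$ whose sections $T(x)\subseteq\cl I(x)$ are countable and depend only on $I(x)$, such that
\begin{enumerate}
\item $Y\in I(X)\cup T(X)$ q.s.\ on $\{X\in\cX_*\}$;
\item $I(x)\cap\cl K_k=\emptyset$ and $I(x)\cap T(x')\subseteq T(x)$ for all $x,x'\in\cX_*$ and all $k$;
\item $\bigcup_xT(x)$ is countable, or every $T(x)$ has at most two points.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), take the empty family and let $T(x)$ consist of the atoms of $\nu$ in $\cl I(x)$. The measure in Theorem~\ref{th:boundary} is singular and bounded by $\nu$, hence carried by the atoms, and this is (i). Properties (ii) and (iii) are clear. In case (c), let $(K_k)$ list all components with more than one point, so that $\cX_*=\emptyset$. If $d=2$, let $(K_k)$ list the two-dimensional components, which are disjoint open sets, and those from Lemma~\ref{le:plane}. Then take $T(x)=\partial I(x)$.
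\end{proof}

The family $\cM$ is usually not dominated by any one measure. On sets of the following type, however, it behaves as if it were.

\begin{lemma}\label{le:reference}
Let $\mu\le_c\nu$ be tame. There exists $P^*\in\cM$ with the following property. Let $\cX'\subseteq\cX$ be Borel with $\mu(\cX')=1$, and let $J\subseteq\cX'\times\R^d$ be a Borel set whose sections $J(x)$, $x\in\cX'$ contain $I(x)$ and depend only on $I(x)$. If $P^*(J)=1$, then $J^c$ is polar.
\end{lemma}

\begin{proof}
By the Lusin--Novikov theorem \cite[Theorem~18.10]{Kechris}, $T$ is a countable union of Borel graphs. As all $P\in\cM$ have first marginal $\mu$, their restrictions to $T$ are dominated by one $\sigma$-finite measure. For each $k$, the measures $P\{X\in K_k,Y\in\cdot\,\}$ are dominated by $\nu$. A dominated family has a countable subfamily with the same common nullsets \cite{HS}. Mixing countably many transports, we obtain $P^*\in\cM$ such that
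\[
 P|_T\ll P^*\quad\text{and}\quad P\{X\in K_k,Y\in\cdot\,\}\ll P^*\{X\in K_k,Y\in\cdot\,\}
\]
for all $P\in\cM$ and all $k$. Let $P^*(J)=1$. The part of $J^c$ over $K_k\cap\cX'$ is a product set, hence polar by the second relation. The part over $\cX_*$ is polar by the first relation and Proposition~\ref{pr:structure}\,(i). If $I(X)$ is a singleton, then $Y=X\in J(X)$ q.s.
\end{proof}

\section{A Generalized Cost}\label{se:cost}

In this section, the marginals need not be tame. A \emph{portfolio} is a triplet of Borel functions $\varphi,\psi:\R^d\to\R$ and $h:\R^d\to\R^d$ whose payoff
\[
 g:=\varphi(X)+\psi(Y)+h(X)\cdot(Y-X)
\]
is nonnegative q.s. It is \emph{integrable} if $\varphi\in L^1(\mu)$ and $\psi\in L^1(\nu)$. In that case, $h(X)\cdot(Y-X)$ has an integrable negative part and conditional mean zero under any $P\in\cM$, so that $P(g)=\mu(\varphi)+\nu(\psi)$.

On the line, $P(g)$ is independent of $P\in\cM$ even without integrability, and this common value is the cost used in \cite{BNT}. For $d\ge2$, the Jensen gap of a nonintegrable convex function can depend on the transport \cite[Lemma~1.4]{BHaP}, so a different definition is needed. We use a closure of Fatou type; related closures appear in \cite{DMT,DM,CKPS}.

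\begin{definition}\label{de:cost}
The \emph{cost} of a portfolio with payoff $g$ is
\[
 V(g):=\inf\,\liminf_{n\to\infty}\,\{\mu(\varphi_n)+\nu(\psi_n)\}\in[0,\infty],
\]
where the infimum is taken over all sequences of integrable portfolios $(\varphi_n,\psi_n,h_n)$ whose payoffs converge to $g$ q.s.
\end{definition}

Fatou's lemma shows that
\begin{equation}\label{eq:weak}
 \sup_{P\in\cM}P(g)\le V(g).
\end{equation}
In particular, $V(g)=\mu(\varphi)+\nu(\psi)$ for an integrable portfolio. Our approximating portfolios will have a special form, suggested by the moderators of \cite[Lemma~5.3]{BNT}.

\begin{definition}
An \emph{elementary pair} $(\rho,\xi)$ consists of a $\nu$-integrable Borel function $\rho:\R^d\to[0,\infty)$ and a function
\[
 \xi(x,y)=\chi(y)-a_x(y)\ge0,\quad(x,y)\in\R^d\times\R^d,
\]
where $\chi\in\cC$, the $a_x$ are affine functions with coefficients Borel in $x$, and $x\mapsto a_x(x)$ is $\mu$-integrable.
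\end{definition}

We abbreviate $\rho(Y)+\xi(X,Y)$ to $\rho+\xi$. This is the payoff of the integrable portfolio
\begin{equation}\label{eq:triplet}
 \varphi(x)=-a_x(x),\qquad\psi=\rho+\chi,\qquad h(x)=-\nabla a_x,
\end{equation}
and $V(\rho+\xi)=\nu(\rho)+P(\xi)$ for every $P\in\cM$. Let $\cU$ be the set of bounded, nonnegative, upper semicontinuous functions on $\R^d\times\R^d$. Duality on $\cU$ is well known; we recall the argument of \cite{BHP} to obtain it in the form we need.

\begin{lemma}\label{le:usc}
Let $f\in\cU$ and $\eps>0$. There is an elementary pair with $\rho+\xi\ge f$ everywhere and $V(\rho+\xi)\le\bS_{\mu,\nu}(f)+\eps$.
\end{lemma}

\begin{proof}
For bounded continuous $h$, let $f_h=f-h(X)\cdot(Y-X)$. For a coupling $\pi$ of $\mu$ and $\nu$, the value $\inf_h\pi(f_h)$ is $\pi(f)$ if $\pi\in\cM$ and $-\infty$ otherwise. The set of couplings is weakly compact, and $\pi(f_h)$ is affine in each variable and upper semicontinuous in $\pi$. The minimax theorem thus provides $h$ with $\sup_\pi\pi(f_h)<\bS_{\mu,\nu}(f)+\eps$. We apply the Kantorovich duality \cite[Theorem~5.10]{Villani} to the lower semicontinuous cost $C(1+|x|+|y|)-f_h$, which is nonnegative for large $C$. This yields continuous $\varphi,\psi$ of linear growth with $\varphi(X)+\psi(Y)\ge f_h$ everywhere and $\mu(\varphi)+\nu(\psi)\le\bS_{\mu,\nu}(f)+\eps$. Set $a_x(y)=-\varphi(x)-h(x)\cdot(y-x)$ and $\chi=\sup_xa_x$. Then $\chi\le\psi$ since $f\ge0$, and $\chi\in\cC$ since $h$ is bounded. It remains to take $\rho=\psi-\chi$.
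\end{proof}

\section{Closedness}\label{se:closed}

In this section and the next, $\mu\le_c\nu$ is tame. We first introduce a class of functions that will contain the limits of elementary ones. It is a variant of the tangent convex functions of \cite{DMT,DM}. If $\pi$ is a finitely supported probability on $\R^d\times\R^d$, a \emph{competitor} of $\pi$ is a probability with the same marginals and the same conditional mean of $Y$ given $X$.

Let $\Xi$ be the convex cone of Borel functions $\xi:\R^d\times\R^d\to[0,\infty]$ for which there are Borel sets $\cX_\xi\subseteq\cX$ and $G_\xi\subseteq\{\xi<\infty\}$, with $\mu(\cX_\xi)=1$ and $G_\xi^c$ polar, such that
\begin{enumerate}[label=($\Xi$\arabic*)]
\item $\xi(x,\cdot)$ is finite and convex on $I(x)$ for $x\in\cX_\xi$;
\item if $x,x'\in\cX_\xi$ and $I(x)=I(x')$, then $\xi(x,\cdot)=\xi(x',\cdot)+a$ on $\cl I(x)$ for some affine function $a$;
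\item $\pi'(\xi)\le\pi(\xi)$ whenever $\pi$ is finitely supported in $G_\xi$ and $\pi'$ is a competitor of $\pi$.
\end{enumerate}
If $(\rho,\xi)$ is elementary, then clearly $\xi\in\Xi$. With $P^*$ from Lemma~\ref{le:reference} and $\gamma,z_i$ from Lemma~\ref{le:gauge}, define the finite measure
\[
 R:=P^*+\sum_{i\ge1}2^{-i}\int_\cX\frac{\delta_{(x,z_i(x))}}{\gamma(x,z_i(x))}\,\mu(dx).
\]
All elements of $\Xi$ are finite $R$-a.s. For an elementary pair, \eqref{eq:gauge} gives
\begin{equation}\label{eq:Rbound}
 \nu(\rho)+R(\xi)\le\nu(\rho)+P^*(\xi)+\hat P(\xi)\le2V(\rho+\xi).
\end{equation}

\begin{lemma}\label{le:convergence}
Let $\xi_n\in\Xi$ converge $R$-a.s.\ to a finite limit. Then $\xi:=\liminf\xi_n$ belongs to $\Xi$. Moreover, there is a Borel set $\cX'\subseteq\cX$ of full $\mu$-measure such that the sets
\[
 J(x):=\{y\in\cl I(x):\ \xi_n(x,y)\text{ has a finite limit}\},\quad x\in\cX'
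\]
contain $I(x)$ and depend only on $I(x)$, and $Y\in J(X)$ q.s. In particular, $\xi_n\to\xi$ q.s., and two elements of $\Xi$ that agree $R$-a.s.\ agree q.s.
\end{lemma}

\begin{proof}
Let $\cX'$ consist of those $x\in\bigcap_n\cX_{\xi_n}$ for which $\xi_n(x,z_i(x))$ has a finite limit for every $i$. Then $\mu(\cX')=1$. Finite convex functions on a relatively open convex set converge to a finite limit everywhere if they do so on a dense subset \cite[Theorem~10.8]{Rockafellar}. Hence, $I(x)\subseteq J(x)$ and ($\Xi$1) holds on $\cX'$.

Let $x,x'\in\cX'$ be in the same component and write $\xi_n(x,\cdot)=\xi_n(x',\cdot)+a_n$ on its closure. The affine functions $a_n$ converge on $I(x)$ and therefore on $\aff I(x)$. This proves ($\Xi$2) and $J(x)=J(x')$. As $Y\in J(X)$ holds $P^*$-a.s., it holds q.s.\ by Lemma~\ref{le:reference}.

Let $G_\xi=\{(x,y):x\in\cX',\,y\in J(x)\}\cap\bigcap_nG_{\xi_n}$. For $\pi,\pi'$ as in ($\Xi$3),
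\[
 \pi'(\xi)\le\liminf\pi'(\xi_n)\le\lim\pi(\xi_n)=\pi(\xi).
\]
For the last assertion, consider the sequence alternating between the two functions.
\end{proof}

\begin{definition}\label{de:G}
For $c\in[0,\infty)$, let $\cG(c)$ be the set of pairs $(\rho,\xi)$, with $\rho:\R^d\to[0,\infty]$ Borel and $\xi\in\Xi$, for which there are elementary pairs $(\rho_n,\xi_n)$ such that
\[
 \rho_n\to\rho\quad\nu\text{-a.s.},\qquad\xi_n\to\xi\quad R\text{-a.s.},\qquad\limsup V(\rho_n+\xi_n)\le c.
\]
\end{definition}

In this situation, $\rho_n+\xi_n\to\rho+\xi$ q.s.\ by Lemma~\ref{le:convergence}. Fatou's lemma and \eqref{eq:Rbound} then show that
\begin{equation}\label{eq:Gbounds}
 \nu(\rho)+R(\xi)\le2c\quad\text{and}\quad\sup_{P\in\cM}P(\rho+\xi)\le c\qquad\text{for }(\rho,\xi)\in\cG(c).
\end{equation}

\begin{proposition}\label{pr:closed}
Let $(\rho_m,\xi_m)\in\cG(c_m)$, where $c_m\to c<\infty$. There exists $(\rho,\xi)\in\cG(c)$ such that $\rho+\xi\ge\liminf_m(\rho_m+\xi_m)$ everywhere.
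\end{proposition}

\begin{proof}
View $(\rho_m,\xi_m)$ as one nonnegative function on the disjoint union of $(\R^d,\nu)$ and $(\R^d\times\R^d,R)$. By \eqref{eq:Gbounds}, this sequence is bounded in $L^1$. By \cite[Lemma~A1.1]{DS}, it converges a.e.\ to a finite limit once the $m$th term is replaced by a suitable convex combination of terms with indices at least $m$. This replacement does not decrease $\liminf(\rho_m+\xi_m)$ at any point, and it preserves the hypotheses if the $c_m$ are averaged with the same weights.

Set $\rho=\limsup\rho_m$ and $\xi=\liminf\xi_m$. The claimed inequality holds, and $\xi\in\Xi$ by Lemma~\ref{le:convergence}. For each $m$, choose an elementary pair of cost at most $c_m+1/m$ whose distance to $(\rho_m,\xi_m)$ is at most $1/m$, in a metric for convergence in measure. These pairs converge to $(\rho,\xi)$ in measure, and a.e.\ along a subsequence. Thus, $(\rho,\xi)\in\cG(c)$.
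\end{proof}

\section{Pasting the Components}\label{se:glue}

A limit $\xi$ determines a convex function on each component, but only up to an affine function. We now choose these affine functions measurably and so that they match at shared boundary points.

\begin{proposition}\label{pr:glue}
Let $(\rho,\xi)\in\cG(c)$. There is a portfolio whose payoff $g$ satisfies $g=\rho+\xi$ q.s.\ and $V(g)\le c$.
\end{proposition}

\begin{proof}
Let $(\rho_n,\xi_n)$ be as in Definition~\ref{de:G} and write $\xi_n(x,y)=\chi_n(y)-a_{n,x}(y)$. Changing $\xi$ on a polar set, we may assume that $\xi=\liminf\xi_n$. Let $\cX'$ and $J$ be as in Lemma~\ref{le:convergence}. In the notation of Proposition~\ref{pr:structure}, set $\cX'_*=\cX'\cap\cX_*$ and $T'(x)=T(x)\cap J(x)$.

(i) \emph{Values at shared points.} Let $L$ be any linear functional on $\R^\N$ that extends the limit of convergent sequences, and define
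\[
 \chi^L(y):=L\big((\chi_n(y))_n\big),\qquad a^L_x(y):=L\big((a_{n,x}(y))_n\big).
\]
Then $a^L_x$ is affine and
\begin{equation}\label{eq:L}
 \chi^L=\xi(x,\cdot)+a^L_x\quad\text{on }J(x),\quad x\in\cX'.
\end{equation}
The function $\chi^L$ need not be measurable, but \eqref{eq:L} shows that it is Borel on each of the Borel sets $J(x)$. Let $E$ be the union of the countably many sets $J(x)$ with $x\in\cX'\cap\bigcup_kK_k$. If $\bigcup_xT(x)$ is countable, we add it to $E$. Then $\chi^E:=\chi^L\1_E$ is Borel. Moreover, for every $x\in\cX'_*$,
\begin{equation}\label{eq:solvable}
 \chi^E-\xi(x,\cdot)\text{ agrees with an affine function on }T'(x).
\end{equation}
Indeed, by Proposition~\ref{pr:structure}\,(iii), either $T'(x)\subseteq E$ and \eqref{eq:L} applies, or $T'(x)$ has at most two points.

(ii) \emph{Normalization on the other components.} Let $x\in\cX'_*$. List the points of $T'(x)$ in a Borel way, using the Lusin--Novikov theorem, and after them the points $z_1(x),z_2(x),\dots$. Retain a point if it is not in the affine hull of its predecessors. The retained points form an affine basis of $\aff I(x)$ which is Borel in $x$. Let $a_x$ be the affine function, with gradient parallel to $\aff I(x)$, such that
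\[
 \chi_x:=\xi(x,\cdot)+a_x
\]
equals $\chi^E$ at the retained points of $T'(x)$ and vanishes at the retained points $z_i(x)$. Then $a_x$ is Borel in $x$, and $\chi_x=\chi^E$ on all of $T'(x)$ by \eqref{eq:solvable}.

The set $T'(x)$ and the retained points $z_i(x)$ depend only on $I(x)$. If $x'\in\cX'_*$ is in the same component, $\chi_x-\chi_{x'}$ vanishes at all these points and is affine on $J(x)$ by \eqref{eq:L}. Hence, it vanishes on $J(x)$. As the components are disjoint, we can define
\[
 \chi(y):=\begin{cases}\chi_x(y)&\text{if }y\in I(x)\text{ for some }x\in\cX'_*,\\ \chi^E(y)&\text{otherwise.}\end{cases}
\]
For a Borel set $A\subseteq\R$, the points of the first kind with $\chi(y)\in A$ form the projection of the Borel set $\{(x,y):x\in\cX'_*,\,y\in I(x),\,\chi_x(y)\in A\}$. This projection is analytic, and it follows that $\chi$ is universally measurable.

(iii) \emph{Consistency.} Let $x\in\cX'_*$ and $y\in T'(x)$. If $y\in I(x')$ for some $x'\in\cX'_*$, then $y\in T'(x')$ by Proposition~\ref{pr:structure}\,(ii), and so $\chi(y)=\chi_{x'}(y)=\chi^E(y)$. If not, $\chi(y)=\chi^E(y)$ by definition. Therefore,
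\[
 \chi=\xi(x,\cdot)+a_x\quad\text{on }I(x)\cup T'(x).
\]
Next, let $x\in\cX'\cap K_k$. Again by Proposition~\ref{pr:structure}\,(ii), $\chi=\chi^E=\chi^L$ on $J(x)$. By \eqref{eq:L}, $\chi=\xi(x,\cdot)+a_x$ on $J(x)$ for an affine $a_x$, which we can choose Borel in $x$ by interpolating at a fixed affine basis contained in $K_k$. For the remaining $x\in\cX'$ we have $I(x)=\{x\}$, and we let $a_x$ be the constant $\chi(x)-\xi(x,x)$.

In view of Proposition~\ref{pr:structure}\,(i) and $Y\in J(X)$ q.s., we have shown that
\[
 \xi(X,Y)=\chi(Y)-a_X(Y)\quad\text{q.s.}
\]
Define $(\varphi,\psi,h)$ by \eqref{eq:triplet}. These functions are universally measurable and a.s.\ finite. They become Borel and finite after changing $\varphi,h$ on a $\mu$-nullset and $\psi$ on a $\nu$-nullset, which affects the payoff $g$ only on a polar set. Finally, $\rho_n+\xi_n\to g$ q.s., so that $V(g)\le c$.
\end{proof}

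\section{Main Results}\label{se:main}

\subsection{Duality}

For $f:\R^d\times\R^d\to[0,\infty]$, the dual problem is
\[
 \bI_{\mu,\nu}(f):=\inf\{V(g):\ g\text{ is the payoff of a portfolio and }g\ge f\text{ q.s.}\}.
\]
Recall that $f$ is upper semianalytic if all sets $\{f\ge c\}$ are analytic. Such functions are universally measurable, and they include the Borel functions.

\begin{theorem}\label{th:main}
Let $\mu\le_c\nu$ be probabilities on $\R^d$. Suppose that $\nu$ is the sum of an absolutely continuous and a purely atomic measure, or that $d\le2$, or that only countably many components have more than one point. Then
\[
 \bS_{\mu,\nu}(f)=\bI_{\mu,\nu}(f)\in[0,\infty]
\]
for every upper semianalytic $f:\R^d\times\R^d\to[0,\infty]$. If this value is finite, there are Borel functions $\varphi,\psi:\R^d\to\R$ and $h:\R^d\to\R^d$ such that
\[
 g=\varphi(X)+\psi(Y)+h(X)\cdot(Y-X)\ge f\quad\text{q.s.}
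\]
and $V(g)=\sup_{P\in\cM}P(g)=\bS_{\mu,\nu}(f)$.
\end{theorem}

\begin{proof}
We drop the indices $\mu,\nu$. By \eqref{eq:weak}, $\bS(f)\le\bI(f)$. For an arbitrary function $F:\R^d\times\R^d\to[0,\infty]$, define
\[
 \bC(F):=\inf\{c:\ \text{there is }(\rho,\xi)\in\cG(c)\text{ with }\rho+\xi\ge F\text{ everywhere}\}.
\]
This functional is monotone. Proposition~\ref{pr:closed} shows that the infimum is attained when finite, and that $\bC(F_m)\uparrow\bC(F)$ whenever $F_m\uparrow F$. By \eqref{eq:Gbounds} and Lemma~\ref{le:usc}, $\bC=\bS$ on $\cU$.

Let $u_m\downarrow u$ in $\cU$. The maps $P\mapsto P(u_m)$ are upper semicontinuous on the compact set $\cM$ and decrease to $P\mapsto P(u)$, so that $\bS(u_m)\downarrow\bS(u)$. Altogether, $\bC$ is a $\cU$-capacity. Choquet's theorem \cite{Choquet}, in the functional form used in \cite{Kellerer} and \cite[Section~6]{BNT}, states that such a capacity can be computed at an upper semianalytic function by approximation from below within $\cU$. Thus,
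\[
 \bC(f)=\sup_{u\in\cU,\,u\le f}\bC(u)=\sup_{u\in\cU,\,u\le f}\bS(u)\le\bS(f).
\]
If $\bS(f)<\infty$, we obtain
\begin{equation}\label{eq:optimalPair}
 (\rho,\xi)\in\cG(\bS(f))\quad\text{with}\quad\rho+\xi\ge f\text{ everywhere}.
\end{equation}
Proposition~\ref{pr:glue} now gives a portfolio with $g\ge f$ q.s.\ and $V(g)\le\bS(f)$. As $\bS(f)\le\sup_PP(g)\le V(g)$, the proof is complete.
\end{proof}

\begin{remark}\label{rk:main}
(i) The theorem remains true if $V(g)$ is replaced by any cost lying between the two sides of \eqref{eq:weak}.

(ii) The optimizer has a moderator, as on the line. The function $\chi$ from the proof of Proposition~\ref{pr:glue} is convex on $I(x)$ for $\mu$-a.e.\ $x$. We have $\psi-\chi=\rho\in L^1(\nu)$, and $(\varphi+\chi)(x)=\xi(x,x)$ is in $L^1(\mu)$ by Jensen's inequality for $\xi_n$ and Fatou's lemma.

(iii) For $d=1$ and Borel $f$, we recover \cite[Theorem~7.4]{BNT}. Indeed, by \cite[Theorem~3.2]{BNT}, the inequality $g\ge f$ holds pointwise on the domain of each component once $\varphi$ and $\psi$ are set to $+\infty$ on suitable nullsets. Since $P(g)<\infty$, Remarks~5.4 and~4.10 of \cite{BNT} show that the triplet belongs to the dual domain defined there, and that its cost in that sense equals $P(g)$ for every $P\in\cM$.
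\end{remark}

\subsection{Monotonicity Principle}

The following is a counterpart of \cite[Corollary~7.8]{BNT}. A principle of this kind is obtained in \cite{DM} under the assumption described in the Introduction.

\begin{corollary}\label{co:monotone}
Let $\mu\le_c\nu$ be tame, let $f\ge0$ be Borel with $\bS_{\mu,\nu}(f)<\infty$, and let $g$ be the payoff constructed in Theorem~\ref{th:main}. There is a Borel set $\Gamma\subseteq\R^d\times\R^d$ such that
\begin{enumerate}
\item $P\in\cM$ is optimal if and only if $P(\Gamma)=1$ and $P(g)=V(g)$;
\item if $\pi$ is finitely supported in $\Gamma$, then $\pi'(f)\le\pi(f)$ for every competitor $\pi'$ of $\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
With $(\rho,\xi)$ from \eqref{eq:optimalPair}, let $\Gamma=G_\xi\cap\{\rho+\xi=f<\infty\}$. The conditions in (i) say that both inequalities in $P(f)\le P(g)\le V(g)=\bS_{\mu,\nu}(f)$ are equalities. In (ii), the measures have the same second marginal, so ($\Xi$3) gives $\pi'(f)\le\pi'(\rho+\xi)\le\pi(\rho+\xi)=\pi(f)$.
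\end{proof}

\section{Counterexamples}\label{se:counter}

Both assertions of Theorem~\ref{th:main} can fail without tameness. In each example, we use the inequality $g\ge f$ under a single transport $P_0$ only, and all we need to know about the cost is that it dominates $P_0(g)$. The failure is therefore not caused by Definition~\ref{de:cost}. Both examples carry over to higher dimensions by adding zero coordinates.

In the first one, the components are rectangles which are chained together along the orbits of an irrational rotation. Rotations are a familiar source of counterexamples in classical transport with infinite costs \cite{AP,BLS}. Here, the marginals alone create the constraint. A different example of a unique martingale transport whose components share their boundary points is given in \cite[Theorem~11.9]{Ercan}.

\begin{example}[No Dual Attainment in $\R^3$]\label{ex:three}
We construct compactly supported marginals on $\R^3$ such that
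\begin{enumerate}
\item $\cM(\mu,\nu)$ has a single element $P_0$;
\item for $f(x,y)=(x_2y_1+y_3)^2$, no portfolio satisfies $g=f$ $P_0$-a.s.
\end{enumerate}
Lemma~\ref{le:usc}, applied to a truncation of $f$, shows that $\bI_{\mu,\nu}(f)=P_0(f)$. By (ii), this value is not attained.

\medskip\noindent\emph{The marginals.} Fix an irrational $\alpha\in(0,1)$. In the $(u,v)$-plane, the upper and lower \emph{tents} with center $m$ and size $s$ are the parts of $\{|u-m|+|v|=s\}$ where $v\ge0$ and $v\le0$, respectively. Their \emph{feet} are $m\pm s$. We use three families:
\begin{itemize}
\item upper tents with $m=1/2$ and $0<s<1/2$;
\item lower tents with $m=\alpha/2$ and $0<s<\alpha/2$;
\item lower tents with $m=(1+\alpha)/2$ and $0<s<(1-\alpha)/2$.
\end{itemize}
These tents are disjoint off the axis $v=0$. With finitely many exceptions, each $t\in(0,1)$ is a foot of one upper tent, whose other foot is $1-t$, and of one lower tent, whose other foot is $\alpha-t$ modulo $1$.

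The axis and the vertical lines $u=c$, for $c\in\{1/2,\alpha/2,\alpha,(1+\alpha)/2\}$, form a grid that cuts each tent into finitely many segments $e$. Let $a(e)$ and $b(e)$ be the left and right endpoints of $e$. Let $\tau$ be the measure on segments obtained by integrating the counting measure on the segments of a tent with respect to $ds$, summing over the three families, and normalizing to total mass one. Draw $e$ from $\tau$, set $X=(\frac{a(e)+b(e)}2,0)$, and let $Y$ be uniform on the four points of $\{a(e),b(e)\}\times\{-1,1\}$. The law $P_0$ of $(X,Y)$ is a martingale transport, and we let $\mu,\nu$ be its marginals. Note that $X$ determines $e$.

\medskip\noindent\emph{Proof of (i).} Let $P\in\cM(\mu,\nu)$ and write $\bar X,\bar Y$ for the planar parts of $X,Y$. A continuous function of $(u,v)$ that is affine on every segment $e$ has the same integral under $\mu$ and $\nu$. This applies to $|v|$ and $|u-c|$. By the equality case of Jensen's inequality, $\bar Y$ lies $P$-a.s.\ in the closed cell of the grid that contains $\bar X$ in its interior.

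Let $w_+(u)=|u-1/2|$, and let $w_-$ be continuous with slopes $-1,1,-1,1$ on the four intervals determined by $\alpha/2<\alpha<(1+\alpha)/2$. Consider
\[
 \zeta(u,v):=u^2+v^2+2v^+w_+(u)+2v^-w_-(u).
\]
On each closed cell, $\zeta$ is the sum of an affine function and $\ell^2$. Here $\ell=u+\sigma|v|$ and $\sigma=\pm1$ is the slope of the relevant function $w_\pm$. The function $\ell$ is linear on the cell and constant on each segment $e$ in it. Hence,
\[
 0=\E^P[\zeta(\bar Y)-\zeta(\bar X)]=\E^P\big[(\ell(\bar Y)-\ell(\bar X))^2\big],
\]
where $\ell$ belongs to the cell of $\bar X$. It follows that $\bar Y\in e$. As $\bar Y$ lies on the grid, $\bar Y\in\{a(e),b(e)\}$. The martingale property now forces the conditional probabilities of $(b(e),z)$ and $(a(e),z)$, $z=\pm1$, to be $(1+q(e)z)/4$ and $(1-q(e)z)/4$, for a Borel function $q$ with values in $[-1,1]$. Since $\nu$ is symmetric in the third coordinate,
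\begin{equation}\label{eq:flow}
 \int q(e)\,[F(b(e))-F(a(e))]\,\tau(de)=0\quad\text{for all bounded Borel }F.
\end{equation}
Taking $F$ supported by one vertical line, off the axis, shows that $q$ agrees on consecutive segments of a.e.\ tent. So $q$ is constant along a.e.\ tent. Let $q_+(t)$ be its value on the upper tent with foot $t$, with the sign reversed if $t$ is the right foot. Define $q_-(t)$ in the same way for lower tents. Then $q_+(1-t)=-q_+(t)$ and $q_-(\alpha-t)=-q_-(t)$, modulo $1$. Taking $F$ supported by the axis in \eqref{eq:flow} gives $q_+=-q_-$ a.e. Thus, $q_+(t+\alpha)=-q_+(1-t)=q_+(t)$ a.e. By ergodicity $q_+$ is constant, and by antisymmetry it is zero. Therefore, $P=P_0$.

\medskip\noindent\emph{Proof of (ii).} Suppose that $g=f$ $P_0$-a.s., and let $U(p)=[\psi(p,1)-\psi(p,-1)]/4$ for $p\in\R^2$. Taking the alternating sum of the equations $g=f$ at the four points above $e$ eliminates $\varphi$ and $h$ and leaves
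\[
 U(b(e))-U(a(e))=\frac{a_2(e)+b_2(e)}2\,(b_1(e)-a_1(e))=\int_ev\,du\quad\text{for $\tau$-a.e.\ }e.
\]
Along a tent of size $s$, these terms add up to $s^2$ in the upper case and to $-s^2$ in the lower case. Write $U(t)$ for $U(t,0)$, viewed as a function on $\R/\mathbb Z$, and let $k(s)=s|s|$. Following the upper tent from $t$ to $1-t$ and then the lower tent to $t+\alpha$, we find
\[
 U(t+\alpha)-U(t)=H(t):=k(1/2-t)-k(m(t)-1+t)\quad\text{a.e.},
\]
where $m(t)=(1+\alpha)/2$ on $(0,1-\alpha)$ and $m(t)=\alpha/2$ on $(1-\alpha,1)$.

A standard argument from the theory of skew products (cf.\ \cite{Pask}) shows that this equation has no measurable solution. On both intervals, $H$ is $C^1$ with $H'(t)\le-2|t-1/2|$. This bound is a continuous function on the circle with integral $-1/2$, so its ergodic averages converge uniformly to $-1/2$. For large $n$, the circle thus splits into at most $2n$ arcs on which $H_n:=\sum_{j=0}^{n-1}H(\cdot+j\alpha)$ is $C^1$ with $H_n'\le-n/4$. Consequently,
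\[
 \lambda\{|H_n|\le1/32\}\le2n\cdot\frac{1/16}{n/4}=\frac12.
\]
On the other hand, $H_n=U(\cdot+n\alpha)-U$ tends to zero in measure along any sequence with $n\alpha\to0$ modulo $1$. This contradiction proves (ii).
\end{example}

On the line, the pointwise dual problem has a gap for the reward $\1_{x\ne y}$, essentially by Lusin's theorem \cite[Example~8.1]{BNT}. The quasi-sure formulation removes that gap because the offending pairs $(x,y)$ form a polar set. Our second example uses the same mechanism, in a geometry where these pairs are charged.

\begin{example}[Duality Gap in $\R^4$]\label{ex:four}
We construct compactly supported marginals on $\R^4$ and the indicator $f$ of an open set such that
\begin{enumerate}
\item $P(f)=1/2$ for all $P\in\cM(\mu,\nu)$;
\item $\bI_{\mu,\nu}(f)=1$.
\end{enumerate}

\noindent\emph{The marginals.} Let $t_i=10^{-i}$ for $i\ge1$. For $\omega\in\{0,1\}^\N$, define
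\[
 u(\omega)=\sum_i\omega_it_i,\qquad w(\omega)=u(\omega)^2-\sum_i\omega_it_i^2,\qquad\Phi=(u,w,u^2,uw).
\]
Let $\omega$ be a sequence of fair coin tosses. Pick an independent index, equal to $i$ with probability $2^{-i}$, and obtain $\omega'$ from $\omega$ by setting that coordinate to~$1$. Put $Y=\Phi(\omega')$ and $X=x(\omega):=\E[Y|\omega]$. The law $P_0$ of $(X,Y)$ is a martingale transport, and we let $\mu,\nu$ be its marginals. The maps $\Phi$ and $x$ are continuous. They are also injective, since their first coordinates are $\sum\omega_it_i$ and $\text{const}+\sum\omega_i(1-2^{-i})t_i$, and in both series each coefficient exceeds the sum of the later ones. Let $f$ be the indicator of the complement of the compact set $\{(x(\omega),\Phi(\omega)):\omega\in\{0,1\}^\N\}$.

\medskip\noindent\emph{Proof of (i).} Under any $P\in\cM(\mu,\nu)$ we can write $X=x(\omega)$ and $Y=\Phi(\omega')$, and the individual laws of $\omega$ and $\omega'$ do not depend on $P$. With $\sigma=\omega'-\omega$, consider
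\[
 W:=w(\omega')-w(\omega)-2u(\omega)[u(\omega')-u(\omega)]=\Big(\sum_i\sigma_it_i\Big)^2-\sum_i\sigma_it_i^2.
\]
We claim that $W=0$ if and only if $\sigma=0$ or $\sigma$ has a single nonzero entry, equal to~$1$. Sufficiency is clear. Conversely, let $j$ be the first index with $\sigma_j\ne0$. If $\sigma_j=-1$, then $\sum\sigma_it_i^2<0$ and so $W>0$. If $\sigma_j=1$ and there is a second such index $k$, let $r=\sum_{i\ge k}\sigma_it_i$. Then $\frac89t_k\le|r|\le\frac{10}9t_k$ and
\[
 |W|\ge2t_j|r|-r^2-\sum_{i\ge k}t_i^2\ge17t_k^2-3t_k^2>0.
\]

Next, $W=Y_2-A-BY_1$ for bounded Borel functions $A,B$ of $X$. Since $Y_3=Y_1^2$ and $Y_4=Y_1Y_2$,
\[
 W^2=Y_2^2+A^2+2ABY_1-2AY_2+B^2Y_3-2BY_4.
\]
By the martingale property, $P(W^2)$ is the same for all $P\in\cM(\mu,\nu)$, and it vanishes for $P_0$. Thus, $W=0$ q.s., and the claim gives
\[
 P(f)=P\{\omega'\ne\omega\}=\sum_i\E^P[\omega_i'-\omega_i]=\sum_i2^{-i-1}=\frac12.
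\]

\noindent\emph{Proof of (ii).} Let $(\varphi,\psi,h)$ be a portfolio with $g\ge f$ $P_0$-a.s., and let $\omega^i$ denote $\omega$ with the $i$th coordinate flipped. For a.e.\ $\omega$,
\begin{equation}\label{eq:flip}
 g(x(\omega),\Phi(\omega^i))\ge1\quad\text{for all $i$ with }\omega_i=0.
\end{equation}
The flips preserve the law of $\omega$, and $\psi\circ\Phi$ is a limit in probability of functions of finitely many coordinates. Hence, $\psi(\Phi(\omega^i))\to\psi(\Phi(\omega))$ in probability, and a.s.\ along a deterministic subsequence. Almost surely, infinitely many indices of this subsequence satisfy $\omega_i=0$. As $\Phi(\omega^i)\to\Phi(\omega)$, we can pass to the limit in \eqref{eq:flip} and obtain $g(x(\omega),\Phi(\omega))\ge1$ a.s. Therefore, $g\ge1$ $P_0$-a.s.\ and $V(g)\ge P_0(g)\ge1$. The constant payoff $1$ attains this bound.
\end{example}

We do not know whether a duality gap can already occur in dimension three.

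\end{document}
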